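# A two-point proof of the 8π uniqueness theorem for Keller–Segel equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wang and Yang proved that a planar Keller–Segel equilibrium of mass at most $8\pi$ is constant if it is constant on the boundary. We give a one-page proof. Their differential inequalities and jump analysis are replaced by an exchange of the two variables in a double integral. The same lemma gives their theorem on rotationally symmetric equilibria. It also gives their Dirichlet uniqueness theorem, which they proved by a separate method.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a non-empty bounded open set and let $\beta,\lambda>0$. We study

$$-\Delta u=v-\beta u\quad\text{in }\Omega,\qquad v=\frac{\lambda e^u}{\int_\Omega e^u}. \tag{1}$$

With the Neumann condition $\partial_\nu u=0$, this describes the equilibria of mass $\lambda$ of the Keller–Segel system. The main theorem of Wang, Wang and Yang [WWY, Theorem 1.1] is the following.

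**Theorem 1.** *Let $\lambda\le 8\pi$. Suppose that $u\in C^2(\Omega)\cap C(\overline\Omega)$ solves (1), is constant on $\partial\Omega$, and satisfies the Neumann condition. Then $u\equiv\lambda/(\beta|\Omega|)$.*

We use the Neumann condition, classical or weak, only through its consequence

$$\int_\Omega\Delta u=0. \tag{2}$$

Under hypothesis (2), the proof needs neither connectedness of $\Omega$ nor any regularity of $\partial\Omega$.

### Previous work

Lucia [L] and Horstmann and Lucia [HL] proved results of this kind when $\beta u$ is replaced by a constant. For (1) itself, the simplest proof I know of is that of [WWY], which extends their method. It has four steps.

1. Show that all but finitely many level sets of $u$ have zero area.
2. Derive two differential inequalities for distribution functions, one for superlevel sets and one for sublevel sets.
3. Compute the jumps at the exceptional levels and show that their sum has the right sign.
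4. Integrate both inequalities and add them.

For the Dirichlet problem, [WWY] uses weighted rearrangements and three radial comparison lemmas of Gui and Moradifam [GM1, GM2], and treats $\lambda=8\pi$ separately. Gui, Hang and Moradifam [GHM] later found an approach to the sphere covering inequality of [GM1] without rearrangement. It too uses differential inequalities for distribution functions, after an approximation by Morse functions.

### What is new

The contribution of this paper is the proof. Steps 1–4 are replaced by the following identity, valid for any bounded function $v$ and any number $a$:

$$\iint_{\Omega\times\Omega}\operatorname{sgn}\big(v(y)-v(x)\big)\,v(x)\big(v(y)-a\big)\,dx\,dy=\frac a2\iint_{\Omega\times\Omega}|v(x)-v(y)|\,dx\,dy. \tag{3}$$

Here $\operatorname{sgn}0=0$. To prove (3), exchange $x$ and $y$ on the left and average the two expressions. The terms $v(x)v(y)$ cancel.

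No distribution function is differentiated, so level sets of positive area need no analysis and no approximation is required. Apart from interior regularity and the divergence theorem, the proof of Theorem 1 uses only Sard's theorem, the coarea formula and the planar isoperimetric inequality.

Some ingredients are inherited. The use of Cauchy–Schwarz on a level curve together with an isoperimetric inequality is classical [Ba, S, L]. The comparison of $\beta u$ with its mean on a superlevel set comes from [WWY]. The integral on the right of (3) is, up to normalization, Gini's mean difference.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 recover the other three theorems stated in the introduction of [WWY].

## 2. Proof of Theorem 1

For $E\subset\Omega$ put $Q(E)=|E|\,|\Omega\setminus E|$. Integrals over a level set $\{v=t\}$ are taken with respect to length, and $L(t)$ denotes the length of that set.

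**Lemma.** *Let $v$ be a smooth, bounded, positive, non-constant function on $\Omega$ with mean $a$, and let $\kappa>0$. Suppose that for almost every $t\in T:=(\inf v,\sup v)$,*

$$L(t)^2\ge\kappa\,Q(\{v>t\}), \tag{I}$$

$$\int_{\{v=t\}}|\nabla\log v|<\int_{\{v>t\}}(v-a). \tag{F}$$

*Then $a>2\kappa$.*

*Proof.* Set

$$W(t)=\frac12\int_\Omega\operatorname{sgn}(v-t)\,(v-a),\qquad G=\iint_{\Omega\times\Omega}|v(x)-v(y)|\,dx\,dy>0.$$

Since $v-a$ has mean zero, $W(t)$ equals the right side of (F) whenever $\{v=t\}$ has zero area, hence for almost every $t$. For the same reason we may replace $\operatorname{sgn}(v-t)$ by $\operatorname{sgn}(v-t)-\operatorname{sgn}(a-t)$ in the definition. The integrand is then non-negative, so $W\ge0$ everywhere.

For almost every $t\in T$, the value $t$ is regular by Sard's theorem. Moreover $\int_{\{v=t\}}v/|\nabla v|$ is finite by the coarea formula and positive by (I). For such $t$, (I), Cauchy–Schwarz and (F) give

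$$\kappa\,Q(\{v>t\})\le L(t)^2\le\int_{\{v=t\}}\frac{|\nabla v|}{v}\cdot\int_{\{v=t\}}\frac{v}{|\nabla v|}<\int_{\{v=t\}}\frac{v\,W(v)}{|\nabla v|}.$$

Integrate over $T$. On the left, Fubini's theorem gives

$$\int_TQ(\{v>t\})\,dt=\iint_{\Omega\times\Omega}(v(x)-v(y))_+\,dx\,dy=\frac G2.$$

On the right, the coarea formula and $W\ge 0$ give at most $\int_\Omega vW(v)$. This is half the left side of (3). Hence

$$\frac{\kappa G}{2}<\int_\Omega v\,W(v)=\frac{aG}{4}.\qquad\blacksquare$$

**Proof of Theorem 1.** By (1) and (2), $v$ and $\beta u$ have the same mean $a=\lambda/|\Omega|$. It therefore suffices to show that $u$ is constant. Suppose it is not. Note that $v$ is smooth in $\Omega$ and that $\nabla\log v=\nabla u$.

Let $t\in T$ be a regular value of $v$ other than its boundary value. One of the sets $\{v>t\}$ and $\{v<t\}$ has compact closure in $\Omega$ and smooth boundary $\{v=t\}$. Call it $\omega$. By the isoperimetric inequality,

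$$L(t)^2\ge4\pi|\omega|\ge\frac{4\pi}{|\Omega|}\,Q(\{v>t\}).$$

This is (I) with $\kappa=4\pi/|\Omega|$.

By the divergence theorem on $\omega$, the integral $\int_{\{v=t\}}|\nabla u|$ equals either $-\int_{\{v>t\}}\Delta u$ or $\int_{\{v<t\}}\Delta u$. These two numbers agree by (2). Thus

$$\int_{\{v=t\}}|\nabla u|=\int_{\{v>t\}}(v-\beta u)<\int_{\{v>t\}}(v-a). \tag{4}$$

The inequality holds because $\beta u$ is larger on $\{v>t\}$ than on its complement, and both sets have positive area. So the mean of $\beta u$ over $\{v>t\}$ exceeds its overall mean $a$.

This is (F). The Lemma gives $\lambda/|\Omega|>8\pi/|\Omega|$, a contradiction. $\blacksquare$

*Remark.* The conclusion also holds for $\lambda\le0$. Then $v-\beta u$ is a strictly decreasing function of $u$ with mean zero. If $u$ were non-constant, the equality in (4), written for a regular level of $u$, would have a negative right side.

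## 3. Two more applications of the Lemma

The Lemma and its proof hold verbatim when areas, lengths and gradients refer to a smooth Riemannian metric of finite area on $\Omega$.

To check (I) we treat one curve at a time. Let $\Omega$ be connected. Suppose that a regular level set $\{v=t\}$ has finitely many components $\gamma$, and that each cuts $\Omega$ into two parts, one of which we call $D_\gamma$. Then

$$Q(\{v>t\})\le\sum_\gamma Q(D_\gamma). \tag{5}$$

Indeed, $2Q(E)$ is the measure of the set of pairs $(x,y)$ with exactly one point in $E$. If $v(x)>t>v(y)$, a path from $x$ to $y$ transverse to the level set crosses it an odd number of times. It therefore crosses some $\gamma$ an odd number of times, and then exactly one of $x,y$ lies in $D_\gamma$.

### 3.1. Rotational symmetry

Let $B$ be the unit disc, and put $\Lambda_m=\min\{8\pi,\,32m/\pi\}$. Thus $\Lambda_1=32/\pi$, $\Lambda_2=64/\pi$, and $\Lambda_m=8\pi$ for $m\ge3$.

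**Theorem 2** ([WWY, Theorem 1.2], and [WWY, §4] for $m=1$). *Let $u\in C^2(\overline B)$ be a non-constant Neumann solution of (1) that is invariant under rotation by $2\pi/m$. Then $\lambda>\Lambda_m$.*

Weak $H^1$ solutions are smooth on $\overline B$, so they are included.

We use the classical relative isoperimetric inequality in the disc [BZ, §18.1; Ci]: if an arc of length $\ell$ cuts off a region $D$ from $B$, then

$$Q(D)\le\frac{\pi^2}{16}\,\ell^2. \tag{6}$$

The constant is checked in the Appendix.

*Proof.* Let $t\in T$ be a regular value of $v$ on $\overline B$ with $t\ne v(0)$. Since $\partial_\nu v=0$, the level set consists of finitely many disjoint Jordan curves in $B$ and arcs meeting $\partial B$ orthogonally. The divergence theorem on $\{v>t\}$ and the Neumann condition give (4). So (F) holds with $a=\lambda/\pi$.

Write $L=L(t)$, and let $\ell_\gamma$ be the length of a component $\gamma$.

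If $\gamma$ is a Jordan curve with interior $D_\gamma$, then $Q(D_\gamma)\le\pi|D_\gamma|\le\ell_\gamma^2/4\le\ell_\gamma L/4$.

If $\gamma$ is an arc, no non-trivial rotation maps it to itself. Such a rotation would fix a point of the arc, whereas $0\notin\gamma$. So the level set contains $m$ disjoint copies of $\gamma$, and $\ell_\gamma\le L/m$. By (6), $Q(D_\gamma)\le\pi^2\ell_\gamma L/(16m)$.

Summing in (5) gives

$$Q(\{v>t\})\le\max\Big\{\frac14,\frac{\pi^2}{16m}\Big\}L^2=\frac{2\pi}{\Lambda_m}L^2.$$

This is (I) with $\kappa=\Lambda_m/(2\pi)$. The Lemma gives $\lambda/\pi>\Lambda_m/\pi$. $\blacksquare$

### 3.2. The Dirichlet problem

**Theorem 3** ([WWY, Theorem 1.4]). *Let $\Omega$ be bounded and simply connected, and let $0\le\lambda\le8\pi$. Then (1) has at most one solution $u\in C^2(\Omega)\cap C(\overline\Omega)$ with $u=0$ on $\partial\Omega$. If $\lambda<8\pi$, it has exactly one.*

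For $\beta=0$, uniqueness is due to Suzuki [S] and, at $8\pi$, to Chang, Chen and Lin [CCL]. Like them and [WWY], we use Bol's inequality, though only for Jordan domains.

**Bol's inequality** [Bo, Ba]. *Let $D$ be a smooth Jordan domain. Let $v>0$ be smooth on $\overline D$, with $\Delta\log v+v\ge0$ and $M=\int_Dv\le8\pi$. Then*

$$\Big(\int_{\partial D}\sqrt v\Big)^2\ge\tfrac12M(8\pi-M).$$

As in [GHM], we use one solution as the background metric.

*Proof of Theorem 3.* For $\lambda=0$ the maximum principle gives $u=0$, so let $\lambda>0$. Suppose $u_1\not\equiv u_2$ are solutions, with densities $v_1,v_2$. By (1), $u_1$ has no negative interior minimum. Hence $\Delta\log v_1+v_1=\beta u_1\ge0$.

Give $\Omega$ the metric $v_1|dx|^2$, whose total area is $\lambda$. Put $w=u_2-u_1$ and $\rho=v_2/v_1=ce^w$, where $c>0$ is a constant. Then $\rho$ is non-constant, equals $c$ on $\partial\Omega$, and has mean $1$ in this metric. We apply the Lemma to $\rho$. Let $t\ne c$ be a regular value in $(\inf\rho,\sup\rho)$.

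*Condition (I).* The set $\{\rho=t\}$ is a finite union of Jordan curves $\gamma$. Their interiors $D_\gamma$ lie in $\Omega$, by simple connectivity. Measure areas and lengths in the new metric. Since $\lambda\le8\pi$, Bol's inequality gives

$$Q(D_\gamma)=|D_\gamma|(\lambda-|D_\gamma|)\le2\ell_\gamma^2.$$

By (5), condition (I) holds with $\kappa=1/2$.

*Condition (F).* The left side of (F) is conformally invariant. So in Euclidean terms (F) reads

$$\int_{\{\rho=t\}}|\nabla w|<\int_{\{\rho>t\}}(v_2-v_1).$$

If $t>c$, then $\{\rho>t\}$ has compact closure in $\Omega$ and $w>0$ on it. Hence

$$\int_{\{\rho=t\}}|\nabla w|=\int_{\{\rho>t\}}(v_2-v_1-\beta w)<\int_{\{\rho>t\}}(v_2-v_1).$$

If $t<c$, then $\{\rho<t\}$ has compact closure in $\Omega$ and $w<0$ on it. Hence

$$\int_{\{\rho=t\}}|\nabla w|=\int_{\{\rho<t\}}(v_1-v_2+\beta w)<\int_{\{\rho<t\}}(v_1-v_2)=\int_{\{\rho>t\}}(v_2-v_1).$$

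The Lemma now gives $1>1$. This proves uniqueness, including at $\lambda=8\pi$.

*Existence* for $\lambda<8\pi$ follows by the usual direct method. Moser's inequality [M] gives

$$\log\int_\Omega e^u\le\frac1{16\pi}\int_\Omega|\nabla u|^2+C,\qquad u\in H^1_0(\Omega). \tag{7}$$

So the weakly lower semicontinuous functional $\frac12\int(|\nabla u|^2+\beta u^2)-\lambda\log\int e^u$ is coercive on $H_0^1(\Omega)$ and has a minimizer. The minimizer solves (1) with right side in every $L^p$, $p<\infty$, and is smooth in $\Omega$. It vanishes continuously on $\partial\Omega$, because every boundary point of a bounded simply connected plane domain is regular for the Dirichlet problem. $\blacksquare$

## 4. Convergence to equilibrium

For completeness we deduce the dynamical application. This step is standard, and I claim no novelty for it.

**Corollary 4** ([WWY, Theorem 1.3]). *Let $m\ge2$, and let $(v,u)$ be a maximal classical solution of*

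$$v_t=\nabla\cdot(\nabla v-v\nabla u),\qquad u_t=\Delta u-\beta u+v$$

*in $B$ with Neumann conditions. Suppose it is invariant under rotation by $2\pi/m$, and that $v\ge0$ has mass $\lambda\in(0,\Lambda_m)$. Then the solution is global and converges in $C^1(\overline B)$ to $(\lambda/\pi,\lambda/(\beta\pi))$. In particular this holds for radial solutions with $\lambda<8\pi$.*

We use three published facts, from the sources also used in [WWY].

- **(a)** For $w\in H^1(B)$, $\log\int_Be^w\le\frac1{8\pi}\|\nabla w\|_2^2+\frac1\pi\int_Bw+C$ [CY].
- **(b)** A non-negative solution is global and bounded if $\int v\log v+\|u\|_{H^1}^2+\int_0^t\|u_t\|_2^2$ stays bounded on its interval of existence [NSY, proof of Theorem 1.1]; see also [BBTW, §3].
- **(c)** A global bounded solution converges in $C^1(\overline B)$ to an equilibrium [FLP].

*Proof.* Restart at a positive time and add $Ce^{-\beta t}$ to $u$, so that $u,v>0$. The integral $\int u$ stays bounded, since its derivative is $\lambda-\beta\int u$.

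Cover $\overline B$ by finitely many sets $\{\eta_j=1\}$, with smooth cutoffs $0\le\eta_j\le1$. Choose each support either compact in $B$ or disjoint from its image under the rotation. If $w$ is invariant, a support of the second kind carries at most half of $\|\nabla w\|_2^2$. Apply (7) to $\eta_jw$ for supports of the first kind, and (a) for those of the second. Using $\|w\|_2^2\le\delta\|\nabla w\|_2^2+C_\delta\|w\|_1^2$, we obtain for every $\varepsilon>0$

$$\log\int_Be^w\le\Big(\frac1{16\pi}+\varepsilon\Big)\|\nabla w\|_2^2+C_\varepsilon\big(1+\|w\|_1^2\big).$$

Fix $p>1$ with $\lambda p^2<8\pi$. Jensen's inequality and the last estimate give

$$p\int uv-\int v\log v\le\lambda\log\int e^{pu}-\lambda\log\lambda\le\tfrac12\|\nabla u\|_2^2+C.$$

The energy

$$\mathcal F=\int v\log v-\int uv+\frac12\int(|\nabla u|^2+\beta u^2)$$

therefore satisfies $\mathcal F\ge(p-1)\int uv-C$. It also satisfies

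$$\mathcal F'=-\int v|\nabla(\log v-u)|^2-\|u_t\|_2^2.$$

Hence $\int uv$ is bounded, and so is the quantity in (b). By (b) and (c), the solution converges to an equilibrium. This is an invariant Neumann solution of (1), so it is constant by Theorem 2. $\blacksquare$

## Appendix: the constant in (6)

The shortest curve cutting off a given area from $B$ is a diameter or a circular arc orthogonal to $\partial B$ [BZ, §18.1]. Let such an arc have opening angle $2\alpha\in(0,\pi)$, and let it cut off area $\pi/2-\delta$. Then

$$\ell=2\alpha\cot\alpha,\qquad\delta=\alpha+\cot\alpha-\alpha\cot^2\alpha,\qquad Q=\frac{\pi^2}4-\delta^2.$$

Differentiation gives $d(\ell^2)/d(\delta^2)=-2\alpha/\delta$ and

$$\frac{d\delta}{d\alpha}=\frac{4\cos\alpha}{\sin^3\alpha}\int_0^\alpha\sin^2s\,ds=4\int_0^1\frac{y^2\,dy}{\sqrt{1+(1-y^2)\tan^2\alpha}}.$$

So $\delta$ is increasing and concave in $\alpha$, with $\delta(0+)=0$, and $\alpha/\delta$ is increasing. Thus $\ell^2$ is a concave function of $\delta^2$. It equals $4$ at $\delta=0$ and $0$ at $\delta=\pi/2$. Hence $\ell^2\ge4-16\delta^2/\pi^2=16Q/\pi^2$.

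## References

[Ba] C. Bandle, *Isoperimetric Inequalities and Applications*, Pitman, 1980.

[BBTW] N. Bellomo, A. Bellouquid, Y. Tao, M. Winkler, Toward a mathematical theory of Keller–Segel models of pattern formation in biological tissues, *Math. Models Methods Appl. Sci.* 25 (2015), 1663–1763.

[Bo] G. Bol, Isoperimetrische Ungleichungen für Bereiche auf Flächen, *Jahresber. Deutsch. Math.-Verein.* 51 (1941), 219–257.

[BZ] Yu. D. Burago, V. A. Zalgaller, *Geometric Inequalities*, Springer, 1988.

[CCL] S.-Y. A. Chang, C.-C. Chen, C.-S. Lin, Extremal functions for a mean field equation in two dimension, in *Lectures on Partial Differential Equations*, International Press, 2003, 61–93.

[CY] S.-Y. A. Chang, P. C. Yang, Conformal deformation of metrics on $S^2$, *J. Differential Geom.* 27 (1988), 259–296.

[Ci] A. Cianchi, A sharp form of Poincaré type inequalities on balls and spheres, *Z. Angew. Math. Phys.* 40 (1989), 558–569.

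[FLP] E. Feireisl, Ph. Laurençot, H. Petzeltová, On convergence to equilibria for the Keller–Segel chemotaxis model, *J. Differential Equations* 236 (2007), 551–569.

[GHM] C. Gui, F. Hang, A. Moradifam, The sphere covering inequality and its dual, *Comm. Pure Appl. Math.* 73 (2020); arXiv:1812.09994.

[GM1] C. Gui, A. Moradifam, The sphere covering inequality and its applications, *Invent. Math.* 214 (2018), 1169–1204.

[GM2] C. Gui, A. Moradifam, Uniqueness of solutions of mean field equations in $\mathbb R^2$, *Proc. Amer. Math. Soc.* 146 (2018), 1231–1242.

[HL] D. Horstmann, M. Lucia, Uniqueness and symmetry of equilibria in a chemotaxis model, *J. Reine Angew. Math.* 654 (2011), 83–124.

[L] M. Lucia, Isoperimetric profile and uniqueness for Neumann problems, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009), 81–100.

[M] J. Moser, A sharp form of an inequality by N. Trudinger, *Indiana Univ. Math. J.* 20 (1971), 1077–1092.

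[NSY] T. Nagai, T. Senba, K. Yoshida, Application of the Trudinger–Moser inequality to a parabolic system of chemotaxis, *Funkcial. Ekvac.* 40 (1997), 411–433.

[S] T. Suzuki, Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 9 (1992), 367–397.

[WWY] J. Wang, Z.-A. Wang, W. Yang, Uniqueness and convergence on equilibria of the Keller–Segel system with subcritical mass, *Comm. Partial Differential Equations* 44 (2019); arXiv:1804.03319.
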